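\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Dmin}{\mathscr D_{\min}}
\newcommand{\Dmax}{\mathscr D_{\max}}
\newcommand{\K}{\mathscr K}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\title{A Short Proof of the Criteria for\\ Discrete Spectrum of 1D Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For birth--death matrices with killing, on the minimal or the maximal domain,
M.-F. Chen characterized discreteness of the spectrum by two measures built from
a harmonic function. A short self-contained proof of his theorem is presented.
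It rests on one identity among four real numbers, used twice: first to remove
the killing, then to compare mass with energy one edge at a time. His two dual
criteria come out of a single computation. No dual process is introduced, no
Hardy inequality is quoted, and all estimates are made on functions of finite
support. The same steps give the criteria for diffusion operators.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}: 34L05, 47B36, 60J27, 60J60}

\noindent{\small {\it Key words and phrases}. Discrete spectrum; birth--death process;
diffusion; killing; harmonic function; Riccati inequality.}

\section{Introduction}

Whether the spectrum of an operator consists of isolated eigenvalues is one of
the oldest questions of spectral theory, and dimension one is among the few
places where it has an explicit answer. Such an answer was found by Kac and Krein
\cite{kk} for strings, and by Mao \cite{mao} for ergodic birth--death processes
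and diffusions. Chen \cite{chen} obtained criteria which allow arbitrary killing
and cover both the minimal and the maximal domain. His proof combines an
isospectral transform \cite{cz}, Mao's theorem, and a duality between
birth--death processes \cite{chen10}. A second route is to follow the transform
by the two-weight Hardy inequality and its adjoint \cite{muck,miclo}. Either way,
the main estimate is a separate theorem, and the domains have to be followed
through the reductions.

This note gives a direct proof, in which the main estimate is a second use of
the identity behind the transform:
\begin{equation}\label{id}
(qy-px)^2=pq\,(y-x)^2+(q-p)(qy^2-px^2),\qquad p,q,x,y\in\mathbb R.
\end{equation}
The proof has three ingredients: (i) the two domains differ by at most one
dimension, so only finitely supported functions need to be considered; (ii) for
these, \eqref{id} removes the killing and then, with other values of $p$ and $q$,
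proves the sufficiency of both criteria at once; (iii) one test function proves
all the converse statements. Besides elementary Hilbert space theory, we use only
that a closed nonnegative form has discrete spectrum iff its domain, with the
form norm, is compactly embedded in the underlying space
\cite[Theorem XIII.64]{rs}.

The criteria are Chen's, and the ideas used below have a long history. The first
use of \eqref{id} is the ground state transform (cf.\ \cite{cz} and
\cite[\S4.2]{kpp}). The passage to functions supported near infinity is Glazman's
decomposition principle \cite{gl}. The second use of \eqref{id} is a discrete form
of the Riccati argument for Hille's nonoscillation theorem \cite{hille}; see
\cite{rehak} for such theorems on time scales. The closest treatment of the
spectral question known to us is that of Remling and Scarbrough
\cite[Theorem 1.3]{rem} for canonical systems. They use oscillation theory and
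Riccati comparison in one direction, and a trapezoidal test function like ours in
the other. What is offered here is a way of choosing and arranging these tools
that reduces the whole theorem to a few lines of algebra.

The theorem is stated in \S\ref{s2} and proved in \S\ref{s3}. The last section
(\S\ref{s4}) treats differential operators.

\section{Main result in discrete case}\label{s2}

Let $E=\{0,1,2,\dots\}$. Fix birth rates $b_k>0$ and killing rates $c_k\ge0$ for
$k\ge0$, and death rates $a_k>0$ for $k\ge1$, with $a_0=0$. Put
\[
\Omega^cf(k)=b_k(f_{k+1}-f_k)+a_k(f_{k-1}-f_k)-c_kf_k,
\]
and define $\mu$ by $\mu_0=1$ and $\mu_{k+1}a_{k+1}=\mu_kb_k$. All functions are
real. On $L^2(\mu)$, with norm $\|\cdot\|$, consider the form
\[
D^c(f,\varphi)=\sum_{k\ge0}\mu_k\big[b_k(f_{k+1}-f_k)(\varphi_{k+1}-\varphi_k)
+c_kf_k\varphi_k\big],\qquad D^c(f)=D^c(f,f).
\]
Let $\K$ be the set of finitely supported functions. Summation by parts gives
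\begin{equation}\label{green}
D^c(f,\varphi)=-\sum_k\mu_k\varphi_k\,\Omega^cf(k)
\qquad\text{for every $f$ and every }\varphi\in\K.
\end{equation}
The maximal domain $\Dmax=\{f\in L^2(\mu):D^c(f)<\infty\}$ is a Hilbert space for
the norm $\|f\|_D^2=\|f\|^2+D^c(f)$. The minimal domain $\Dmin$ is the closure of
$\K$ in $\Dmax$. We write $\Spec(\Omega^c_{\min})$ and $\Spec(\Omega^c_{\max})$
for the spectra of the two closed forms. A spectrum is \emph{discrete} if it
consists of isolated eigenvalues of finite multiplicity.

As in \cite{chen}, set $u_n=a_n/b_n$, $v_n=c_n/b_n$, and
\begin{equation}\label{r}
\frac1{r_0}=1+v_0,\qquad \frac1{r_n}=1+v_n+u_n(1-r_{n-1}),\quad n\ge1.
\end{equation}
By induction $0<r_n\le1$, so $h_0=1$ and $h_{n+1}=h_n/r_n$ define a positive
function. Multiplying \eqref{r} by $b_nh_n$ shows that $\Omega^ch=0$. The two
measures in the criteria are
\[
m_k=\mu_kh_k^2,\qquad \rho_k=\frac1{h_kh_{k+1}\mu_kb_k},\qquad k\in E.
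\]
We write $m[i,j]=\sum_{k=i}^jm_k$, and similarly for other intervals and for $\rho$.

\begin{theorem}[{\cite[Theorem 2.1]{chen}}]\label{main}\
\begin{itemize}
\item[\rm(1)] If $\rho(E)<\infty$, then $\Spec(\Omega^c_{\min})$ is discrete iff
\[\lim_{n\to\infty}m[0,n]\,\rho[n,\infty)=0.\]
\item[\rm(2)] If $m(E)<\infty$, then $\Spec(\Omega^c_{\max})$ is discrete iff
\[\lim_{n\to\infty}m[n+1,\infty)\,\rho[0,n]=0.\]
\item[\rm(3)] If $\rho(E)=m(E)=\infty$, then the two spectra coincide and are
not discrete.
\end{itemize}
\end{theorem}

For $c\equiv0$ we have $h\equiv1$, and part (2) goes back to
\cite[Theorem 1.2]{mao}.

The next example explains why we apply the transform $f\mapsto f/h$ on $\K$ only.
The energy identity \eqref{gs} below can fail for other functions, and the
transform need not carry $\Dmax$ onto the maximal domain of the new form.

\begin{example}
Let $b_0=c_0=1$, and $a_n=b_n=2^n$, $c_n=0$ for $n\ge1$. Then $\mu_n=2^{-n}$ and
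$h_n=n+1$. The function $g\equiv1$ lies in $L^2(m)$ and has no increments, but
$D^c(hg)=\infty$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{s3}

(a) \emph{The killing.} Let $g\in\K$. Apply \eqref{id} with
$(p,q,x,y)=(h_k,h_{k+1},g_k,g_{k+1})$, multiply by $\mu_kb_k$, add
$\mu_kc_kh_k^2g_k^2$ to both sides, and sum over $k$. This gives
\[
D^c(hg)=\sum_k\frac{(g_{k+1}-g_k)^2}{\rho_k}+D^c(h,hg^2).
\]
The last term vanishes by \eqref{green}. Hence
\begin{equation}\label{gs}
\|hg\|^2=\sum_km_kg_k^2,\qquad
D^c(hg)=\sum_k\frac{(g_{k+1}-g_k)^2}{\rho_k},\qquad g\in\K.
\end{equation}

(b) \emph{The domains.} If $f\in\Dmax$ is orthogonal to $\K$, then
$\Omega^{c+1}f=0$ by \eqref{green}. This recurrence determines $f$ from $f_0$, so
$f=f_0\bar h$, where $\bar h$ is built like $h$ from the killing rates $c_k+1$.
By induction in \eqref{r}, raising the killing rates lowers every $r_n$, and so
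$\bar h\ge h$. Therefore $\Dmin$ has codimension at most one in $\Dmax$, and
$\Dmin=\Dmax$ if $m(E)=\|h\|^2=\infty$. This proves the equality in part (3). It
also shows that either both spectra are discrete or neither is, since one extra
dimension does not affect the compactness of an embedding.

\medskip
(c) \emph{The tail.} Let $\K_N=\{g\in\K:g_0=\dots=g_N=0\}$, and let
$\eps_N\in(0,\infty]$ be the best constant in
\begin{equation}\label{tail}
\sum_km_kg_k^2\le\eps_N\sum_k\frac{(g_{k+1}-g_k)^2}{\rho_k},\qquad g\in\K_N.
\end{equation}
We claim that \emph{the spectra are discrete iff $\eps_N\to0$.}

Let $J:\Dmin\to L^2(\mu)$ be the embedding, and $P_N$ the orthogonal projection
of $\Dmin$ onto the closure of $\K_N$. These closures have finite codimension and
decrease to $\{0\}$. Thus $I-P_N$ has finite rank and $P_N\to0$ strongly. If
$\|JP_N\|\to0$, then $J$ is a norm limit of finite rank operators. Conversely, if
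$J$ is compact, then so is $J^*$, and $\|JP_N\|=\|P_NJ^*\|\to0$. The claim
follows, because $\|JP_N\|^2=(1+1/\eps_N)^{-1}$ by \eqref{gs}.

\medskip
(d) \emph{Sufficiency in parts} (1) \emph{and} (2). For $n\ge1$, put
\[
\begin{array}{lll}
M_n=m[0,n], & S_n=-\rho[n,\infty) & \text{in part (1)},\\[2pt]
M_n=-m[n+1,\infty),\quad & S_n=\rho[0,n-1]\quad & \text{in part (2)}.
\end{array}
\]
In both cases $M_{n+1}-M_n=m_{n+1}$, $S_{n+1}-S_n=\rho_n$ and $S_nS_{n+1}>0$, and
the product in the theorem is
\[
\delta_n:=|M_n|\max\{|S_n|,|S_{n+1}|\}.
\]
Fix $N\ge1$ such that $\delta:=\sup_{n\ge N}\delta_n<\infty$. For $n\ge N$, define
\[
p_n=M_n-\frac{\delta}{S_n},\qquad q_n=M_n-\frac{\delta}{S_{n+1}}.
\]
Then $|p_n|\le2\delta/|S_n|$ and $|q_n|\le2\delta/|S_{n+1}|$, while
$q_n-p_n=\delta\rho_n/(S_nS_{n+1})>0$. Since the left-hand side of \eqref{id} is
nonnegative, we obtain
\begin{equation}\label{edge}
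p_ng_n^2-q_ng_{n+1}^2\le\frac{p_nq_n}{q_n-p_n}\,(g_{n+1}-g_n)^2
\le4\delta\,\frac{(g_{n+1}-g_n)^2}{\rho_n}.
\end{equation}
Take $g\in\K_N$ and sum over $n\ge N$. As $p_{n+1}-q_n=m_{n+1}$, the left-hand
sides add up to $\sum_km_kg_k^2$. Hence $\eps_N\le4\sup_{n\ge N}\delta_n$. If
$\delta_n\to0$, the spectra are discrete by (c).

\medskip
(e) \emph{Necessity, and part} (3). Suppose that the spectra are discrete, so
that $\eps_N\to0$, and take any $N$ with $\eps_N<\infty$. Given $N<i\le j<\ell$,
let $g$ be $0$ on $[0,N]$, $1$ on $[i,j]$ and $0$ on $[\ell,\infty)$. On each of
the two remaining stretches, let $g_{k+1}-g_k$ be proportional to $\rho_k$. The
sum on the right of \eqref{tail} is then $1/\rho[N,i-1]+1/\rho[j,\ell-1]$. Letting
$\ell\to\infty$, we get
\begin{equation}\label{trap}
m[i,j]\le\eps_N\bigg(\frac1{\rho[N,i-1]}+\frac1{\rho[j,\infty)}\bigg).
\end{equation}

First let $\rho(E)<\infty$. With $i=N+1$ and $j=n>N$, \eqref{trap} gives
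\[
m[0,n]\,\rho[n,\infty)\le\eps_N+\big(m[0,N]+\eps_N/\rho_N\big)\,\rho[n,\infty).
\]
Letting $n\to\infty$ and then $N\to\infty$, we obtain the condition in part (1).
If also $m(E)<\infty$, the condition in part (2) holds trivially.

Next let $\rho(E)=\infty$. With $i=n+1$ and $j\to\infty$, \eqref{trap} gives
\[
m[n+1,\infty)\,\rho[N,n]\le\eps_N,\qquad n\ge N.
\]
In particular $m(E)<\infty$, which proves part (3). Moreover
$\rho[0,n]/\rho[N,n]\to1$, so letting $n\to\infty$ and then $N\to\infty$ yields
the condition in part (2). \qed

\begin{remark}
The choice of $p_n$ and $q_n$ has a simple origin. Summation by parts writes
$\sum m_ng_n^2$ as $\sum M_n(g_n^2-g_{n+1}^2)$. A single term of the latter sum is
not controlled by the energy of its edge. It becomes so after we add
$\delta\,(g_{n+1}^2/S_{n+1}-g_n^2/S_n)$, and these corrections sum to zero. The
signs of $M_n$ and $S_n$ play no role, which is why no duality is needed.

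The usual proof of the Hardy inequality at this point applies the
Cauchy--Schwarz inequality with a fractional power of $|S_n|$ as weight,
exchanges the order of summation, and estimates two sums of powers
\cite{muck,miclo}. Recent proofs for general exponents use a similar scheme
\cite{gp} or martingale inequalities \cite{kan}. All this is replaced here by
\eqref{edge}, with no loss in the classical constant $4$.
\end{remark}

\section{Differential operators (Diffusions)}\label{s4}

Let $E=(\alpha,\beta)$ with $-\infty\le\alpha<\beta\le\infty$, and let
\[
L^c=a(x)\frac{\dd^2}{\dd x^2}+b(x)\frac{\dd}{\dd x}-c(x),\qquad a>0,\quad c\ge0,
\]
where $1/a$, $b/a$ and $c/a$ are locally integrable in $E$. Fix $\theta\in E$ and put
\[
C(x)=\int_\theta^x\frac ba,\qquad \mu(\dd x)=\frac{e^{C}}{a}\,\dd x,\qquad
D^c(f)=\int_Ef'^2e^C\,\dd x+\int_Ecf^2\,\dd\mu.
\]
Now $\Dmax$ consists of the locally absolutely continuous $f\in L^2(\mu)$ with
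$D^c(f)<\infty$, and $\Dmin$ is the closure in $\Dmax$ of the compactly supported
$C^2$ functions. The associated self-adjoint operators are $L^c_{\max}$ and
$L^c_{\min}$.

Let $h$ be any positive harmonic function. That is, $h$ and $e^Ch'$ are locally
absolutely continuous and $(e^Ch')'=che^C/a$ a.e. The solution with $h(\theta)=1$
and $h'(\theta)=0$ is one such function. Put
\[
m=h^2e^C/a,\qquad \rho=h^{-2}e^{-C},
\]
and use the same letters for the measures with these densities. Call the endpoint
$\beta$ \emph{tight} if at least one of the following holds:
\begin{itemize}
\item[(I)] $\rho(\theta,\beta)<\infty$, and $m(\theta,x)\,\rho(x,\beta)\to0$ as $x\uparrow\beta$;
\item[(II)] $m(\theta,\beta)<\infty$, and $m(x,\beta)\,\rho(\theta,x)\to0$ as $x\uparrow\beta$.
\end{itemize}
Tightness of $\alpha$ is defined by reflection.

\begin{theorem}\label{cont}
The essential spectra $\ess(L^c_{\min})$ and $\ess(L^c_{\max})$ coincide. They are
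empty iff both endpoints are tight.
\end{theorem}

\begin{proof}
We repeat the five steps of \S\ref{s3}. Let $\K$ be the set of absolutely
continuous functions with compact support in $E$ and derivative in $L^2(\dd x)$.
By mollification, $\K$ is a dense subspace of $\Dmin$. Since $h$ is positive and
$C^1$, multiplication by $h$ is a bijection of $\K$.

(a) For $g\in\K$ we have $((hg)')^2=h^2g'^2+h'(hg^2)'$. Integrating the last term
by parts against $e^C$ gives $\|hg\|^2=\int mg^2$ and $D^c(hg)=\int g'^2/\rho$.

(b) If $f\in\Dmax$ is orthogonal to $\K$, then $(e^Cf')'=(1+c)fe^C/a$, and this
equation has a two-dimensional space of solutions. Let $J:\Dmax\to L^2(\mu)$ be
the embedding and $Q$ the orthogonal projection onto $\Dmin$. The resolvents
$(1-L^c_{\max})^{-1}=JJ^*$ and $(1-L^c_{\min})^{-1}=JQJ^*$ then differ by an
operator of rank at most two. The essential spectra agree by Weyl's theorem on
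compact perturbations \cite[\S XIII.4]{rs}. From now on $J$ is restricted to $\Dmin$.

(c) For $s<t$ in $E$, let $\eps_s^-$ and $\eps_t^+$ be the best constants in
$\int mg^2\le\eps\int g'^2/\rho$ for $g\in\K$ supported in $(\alpha,s]$ and in
$[t,\beta)$, respectively. Let $P$ and $R$ be the orthogonal projections of $\Dmin$
onto the closures of
\[
\{f\in\K:f=0\text{ on }[s,t]\}\quad\text{and}\quad
\{f\in\K:f=0\text{ off }[s,t]\}.
\]
These two spaces are orthogonal, and their sum is $\{f\in\K:f(s)=f(t)=0\}$. So
$I-P-R$ has rank at most two. The operator $JR$ is compact by the Arzel\`a--Ascoli
theorem, and hence so is $J(I-P)$. Also $P\to0$ strongly as $s\downarrow\alpha$ and
$t\uparrow\beta$, and $\|JP\|^2=(1+1/\max\{\eps_s^-,\eps_t^+\})^{-1}$. As in
\S\ref{s3}, the spectrum is discrete iff $\eps_s^-\to0$ and $\eps_t^+\to0$. By
symmetry, it remains to show that $\eps_t^+\to0$ iff $\beta$ is tight.

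(d) Let $\beta$ be tight. For $x>\theta$, put $M=m(\theta,x)$, $S=-\rho(x,\beta)$
in case (I), and $M=-m(x,\beta)$, $S=\rho(\theta,x)$ in case (II). Given
$t>\theta$, let $\delta=\sup_{[t,\beta)}|MS|$ and $p=M-\delta/S$. On $[t,\beta)$ we
have $|p|\le2\delta/|S|$, so $p'=m+\delta\rho/S^2\ge m+\rho p^2/(4\delta)$ a.e.
Consequently
\[
(pg^2)'+\frac{4\delta g'^2}{\rho}\ \ge\
mg^2+\frac{\rho}{4\delta}\Big(pg+\frac{4\delta g'}{\rho}\Big)^2\ \ge\ mg^2.
\]
Integrating this for $g\in\K$ supported in $[t,\beta)$ gives $\eps_t^+\le4\delta$,
which tends to $0$ as $t\uparrow\beta$.

(e) Let $\eps_t^+\to0$. Take $\theta<t<x<y<z<\beta$ with $\eps_t^+<\infty$. Let $g$
be $1$ on $[x,y]$ and $0$ off $[t,z]$, with $g'$ proportional to $\rho$ on each of
$(t,x)$ and $(y,z)$. Letting $z\uparrow\beta$, we get
\[
m(x,y)\le\eps_t^+\big(1/\rho(t,x)+1/\rho(y,\beta)\big).
\]
If $\rho(\theta,\beta)<\infty$, fix $x$ and multiply by $\rho(y,\beta)$ to obtain
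$\limsup_{y\uparrow\beta}m(\theta,y)\rho(y,\beta)\le\eps_t^+$. Thus (I) holds. If
$\rho(\theta,\beta)=\infty$, let $y\uparrow\beta$ to obtain
$m(x,\beta)\rho(t,x)\le\eps_t^+$. Since $\rho(\theta,x)/\rho(t,x)\to1$ as
$x\uparrow\beta$, (II) holds.
\end{proof}

The criteria of \cite[\S7]{chen} for the half-line and the whole line follow.

\begin{corollary}\label{half}
Let $E=(0,\infty)$, and suppose that $m$ and $\rho$ are finite near $0$.
\begin{itemize}
\item[\rm(1)] If $\rho(E)<\infty$, then $\ess(L^c_{\min})=\emptyset$ iff
$m(0,x)\,\rho(x,\infty)\to0$ as $x\to\infty$.
\item[\rm(2)] If $m(E)<\infty$, then $\ess(L^c_{\max})=\emptyset$ iff
$m(x,\infty)\,\rho(0,x)\to0$ as $x\to\infty$.
\item[\rm(3)] If $\rho(E)=m(E)=\infty$, then
$\ess(L^c_{\min})=\ess(L^c_{\max})\ne\emptyset$.
\end{itemize}
For $E=\mathbb R$, parts {\rm(1)} and {\rm(2)} hold with each product replaced by
its sum with the corresponding product on $(-\infty,0)$. Part {\rm(3)} holds if
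$m$ and $\rho$ are both infinite on one of the half-lines.
\end{corollary}

\begin{proof}
If $m$ and $\rho$ are both finite near an endpoint, then (I) and (II) both hold
there. Hence tightness is equivalent to (I) when $\rho$ is finite near the
endpoint, and to (II) when $m$ is. It fails when neither is finite. On the
half-line the endpoint $0$ is therefore tight, and replacing $\theta$ by $0$ in
(I) or (II) adds a term that tends to zero. On the whole line take $\theta=0$.
\end{proof}

\begin{remark}
We have made explicit two assumptions that are left implicit in
\cite[Theorem 7.1]{chen}: $h$ has no zero, and both measures are finite near $0$.
Neither can be dropped. For $L^c=\dd^2/\dd x^2-(1+x^2)$ on $(0,\infty)$, the
choice $h=e^{x^2/2}$ shows that the spectrum is discrete, yet the harmonic
function $e^{x^2/2}\int_1^xe^{-y^2}\dd y$ gives $\rho(E)=m(E)=\infty$. For
$(x+x^3)\,\dd^2/\dd x^2$ on $(0,\infty)$ and $h\equiv1$, again
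$\rho(E)=m(E)=\infty$, but both endpoints are tight. Theorem \ref{cont} needs no
assumption at the endpoints and covers this case as well.
\end{remark}

\end{document}
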